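\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathptmx}
\DeclareMathOperator{\KM}{\mathit{KM}}
\DeclareMathOperator{\Km}{\mathit{Km}}
\DeclareMathOperator{\KP}{\mathit{K}}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Feed}{\textsc{Feed}}
\newcommand{\Run}{\textsc{Run}}
\newcommand{\Deliver}{\textsc{Deliver}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The difference $\Km(x)-\KM(x)$ can be as large as a power of $\log|x|$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the monotone complexity $\Km(x)$ of a binary string $x$ with its a priori complexity $\KM(x)$, the negative logarithm of the continuous a priori probability. Levin conjectured that they coincide up to a constant. G\'acs refuted this, and Day showed that the difference can be about $\log\log n$ for strings of length $n$. We improve Day's bound exponentially: the difference can be at least $c(\log n)^{1/3}$ for a constant $c>0$. Infinitely many strings with such a difference can be found among the prefixes of one infinite sequence.
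\end{abstract}

\section{Introduction}

There are two standard ways to say that a finite object is simple: it has a short description, or a random program is likely to produce it. This paper is about the extent to which they agree. We first recall the notions involved and what is known about them; details can be found in~\cite{DH,SUV}. Logarithms are binary unless written as $\ln$.

For machines that print a string and halt, the agreement is perfect. By the coding theorem, the prefix complexity $\KP(x)$ equals the negative logarithm of the discrete a priori probability of $x$, up to a constant.

Now let a machine print its output bit by bit, possibly forever. Call two strings \emph{comparable} if one is a prefix of the other. A \emph{monotone machine} is a computably enumerable set $U$ of pairs of binary strings with the following property: if $(p,x),(p',x')\in U$ and $p,p'$ are comparable, then so are $x,x'$. A string $p$ is a \emph{description} of $x$ if $(p,x')\in U$ for some $x'$ that has $x$ as a prefix. Some machine makes the shortest descriptions minimal up to an additive constant. We fix such a machine; the length of a shortest description of $x$ is the \emph{monotone complexity} $\Km(x)$, see~\cite{Levin}.

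The probabilistic counterpart is a \emph{continuous semimeasure}, a non-negative function $a$ on strings with $a(\Lambda)\le1$ and $a(x)\ge a(x0)+a(x1)$; here $\Lambda$ is the empty string. Among the lower semicomputable ones there is a largest, up to a constant factor~\cite{ZL}. It is called the \emph{continuous a priori probability}, and its negative logarithm is the \emph{a priori complexity} $\KM(x)$. With $O(1)$ precision,
$$
\KM(x)\le\Km(x)\le\KP(x)\le\KM(x)+\KP(|x|).
$$
So $\Km(x)-\KM(x)\le\log n+O(\log\log n)$ for strings of length $n$.

The question is whether the coding theorem survives in this setting, and if not, how badly it fails. (The history below is not used in the proofs.) There are reasons to expect that it survives. For a computable measure $P$, arithmetic coding gives $\Km(x)\le-\log P(x)+O(1)$, and $\Km$ and $\KM$ characterize Martin-L\"of randomness by the same criterion. Levin conjectured that $\Km=\KM+O(1)$. The question also matters for prediction, where $\KM$ corresponds to Solomonoff's mixture of all explanations and $\Km$ to the single shortest one~\cite{Hutter}.

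G\'acs~\cite{Gacs} disproved the conjecture. For binary strings his lower bound on the difference grows like an inverse of the Ackermann function. Day~\cite{Day} proved that for every $c<1$ there are infinitely many $x$ with
$$
\Km(x)-\KM(x)>c\log\log|x|;
$$
see also the exposition in~\cite[Chapter~5]{SUV}. To our knowledge this has remained the best lower bound in terms of the length, exponentially far from the upper bound above. A neighbouring comparison was studied by Andreev and Kumok~\cite{AK}, who showed that the sum of $2^{\KM(x)-\KP(x)}$ over the prefixes of an infinite sequence can diverge. In both problems the effect comes from the need to distribute a resource over a tree on-line.

We show that Day's bound is far from optimal: the difference can be at least $c(\log n)^{1/3}$ (Theorem~\ref{th:main} in Section~\ref{sec:main}). In particular, the coding theorem for monotone machines does not hold with precision $O(\log\log n)$, or with precision $(\log\log n)^{O(1)}$. In Section~\ref{sec:sequence} we obtain the same gap along one infinite sequence. We do not determine the exact order of the difference, and we do not claim that the exponent $1/3$ is optimal.

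The translation of the problem into an allocation game is due to G\'acs. Building a strategy by adding one gain after another is the scheme of~\cite{Gacs,Day}. The use of very small gains, and of a reserve that threatens the opponent, is as in~\cite{AK}. The new part is the strategy that produces the gain.

\section{Main result and the proof sketch: the game argument}
\label{sec:main}

\begin{theorem}\label{th:main}
There is a constant $c>0$ such that for every sufficiently large $n$ some binary string $x$ of length at most $n$ satisfies
$$
\Km(x)-\KM(x)\ge c(\log n)^{1/3}.
$$
\end{theorem}

In this section we derive the theorem from a statement about a game. In Section~\ref{sec:gain} this game is reduced to a simpler one, which is won in Section~\ref{sec:fill}. The winning strategy uses a randomized subroutine, constructed in Section~\ref{sec:deliver}.

A \emph{dyadic interval} is an interval $[m2^{-l},(m+1)2^{-l})$, where $m\ge0$ and $l$ are integers; $l$ may be negative. As in~\cite{AK}, the players are called Mathematician (\textbf{M}) and Adversary (\textbf{A}). In the \emph{allocation game}, \textbf{M} makes \emph{requests}. A request consists of a string $x$ and a size $2^{-l}$, and \textbf{A} answers it at once by giving $x$ a dyadic interval of that length. His only obligation is that intervals given to incomparable strings be disjoint.

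The \emph{space} used in a play is the measure of the union of all answers. Consider also the least non-negative function $a$ such that $a(x)\ge a(x0)+a(x1)$ for all $x$ and $a(x)$ is at least the size of every request made for $x$. The \emph{weight} of the play is $a(\Lambda)$.

\begin{lemma}\label{lem:allocation}
For every $r\ge1$, \textbf{M} has a strategy that makes a bounded number of requests, uses only strings of length at most $2^{O(r^3)}$, keeps the weight at most $4^{-r}$, and forces the space to exceed $1$.
\end{lemma}

Let us deduce Theorem~\ref{th:main}. If \textbf{A} is confined to $[0,1)$, every request has finitely many possible answers. The strategy then becomes a finite tree in which every branch ends with a request that cannot be answered. Such a tree can be found from $r$ by exhaustive search.

Let it play against the following adversary. On a request $(x,2^{-l})$ he waits until a description $p$ of $x$ with $|p|\le l$ is enumerated, and answers with the subinterval of $[0,1)$ whose binary expansions start with $p0^{l-|p|}$. These answers are legal, because incomparable strings have incomparable descriptions. So some request $(x,2^{-l})$ is never answered, which means that $\Km(x)>l$.

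The function $a_r$ that defines the weight of this play is lower semicomputable uniformly in $r$, and $\sum_r2^ra_r$ is a semimeasure. Hence $\KM(x)\le l-r+O(1)$. We have found a string of length at most $2^{O(r^3)}$ with $\Km(x)-\KM(x)\ge r-O(1)$, and the theorem follows.

Here is the idea behind Lemma~\ref{lem:allocation}. Suppose that \textbf{M} can already force the space to be about $k$ times the weight. She runs this strategy below the leaves of a new tree, so that every leaf brings a certain load of occupied space. A vertex of the new tree can then request an interval about $k$ times smaller than the total load below it, without increasing the weight. Adversary pays nothing for this request only if he has packed part of this load into one suitable interval, leaving no holes. So \textbf{M} should choose the order of the leaves to prevent such packing.

If the load of each vertex came in one burst, \textbf{A} would simply pack from left to right. Therefore \textbf{M} splits it into more than $k$ portions, and \textbf{A} has to keep unfinished intervals from one portion to the next. There are many more than $k$ levels, so these intervals must form long nested chains. Now \textbf{M} skips a few subtrees. To close the holes of an interval, \textbf{A} must ruin the nested intervals he has prepared for the skipped vertices. The hard part is that \textbf{M} has to return to almost all skipped subtrees later, without giving him a new chance to close the holes.

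\section{A small gain is enough}\label{sec:gain}

The \emph{filling game} has four parameters: powers of two $k$ and $N$, a height $D$, and a number $\tau\in(0,1)$. It is played on the complete $N$-ary tree of height $D$. We draw the root at the top, and the \emph{level} of a vertex is its distance from the root. Let $N_y$ be the number of leaves below a vertex $y$. For subsets of the line, $|\cdot|$ denotes Lebesgue measure.

At each move \textbf{M} \emph{calls} a leaf that has not been called before. Adversary replies with the \emph{load} of this leaf: a finite union of dyadic intervals, of measure between $1$ and $2$, disjoint from all earlier loads. Points that belong to no load are \emph{holes}. The \emph{density} of a set always means the fraction of its measure taken by holes, so densities only decrease.

Mathematician may stop at any time. An internal vertex $y$ is then \emph{good} if
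\begin{itemize}
\item at least half of the leaves below $y$ have been called, and
\item every dyadic interval of length $N_y/k$ that meets only loads of leaves below $y$ has density at least $\tau$.
\end{itemize}
She wins if on some level at least half of the vertices are good.

\begin{lemma}\label{lem:fill}
Let $k=2^r$, where $r$ is sufficiently large. There are $D,N\le2^{O(r^2)}$ and $\tau\ge2^{-O(r^3)}$ for which \textbf{M} has a winning strategy in the filling game.
\end{lemma}

We prove this in the next two sections. Let us see how it implies Lemma~\ref{lem:allocation}. Note that the rules of the allocation game do not change when all sizes are multiplied by a power of two. A \emph{$\kappa$-strategy of depth $n$} is a strategy in that game that makes a bounded number of requests, uses strings of length at most $n$, and always ends with space $m\in[1/16,1]$ and weight at most $m/\kappa$. A single request $(\Lambda,1)$ is a $1$-strategy of depth $0$.

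Suppose that we have a $\kappa$-strategy of depth $n$ with $\kappa\le k/2$. Identify the vertices of the $N$-ary tree with binary strings, using $\log N$ bits per edge, and follow the winning strategy in the filling game. To call a leaf $v$, run the $\kappa$-strategy in the subtrees of the sixteen $4$-bit extensions of $v$, one after another, until these runs have used space at least $1$ in total. The union of the answers is the load of $v$. Its measure is at most $2$, it is disjoint from the other loads, and the weight spent on it is at most its measure divided by $\kappa$.

At the end take a level on which at least half of the vertices are good, and request $N_y/k$ for each good vertex $y$ on this level. Let $m_0$ be the total load; then $N^D/4\le m_0\le2N^D$. The weight is still at most $m_0/\kappa$, because the load below a good vertex $y$, divided by $\kappa$, is at least $N_y/(2\kappa)\ge N_y/k$. The new answers are pairwise disjoint, and the answer for $y$ meets only loads of leaves below $y$. So they add at least $\tau N^D/(2k)\ge\tau m_0/(4k)$ to the space. The total space is between $N^D/4$ and $4N^D$. Dividing all sizes by $4N^D$, we get a $\kappa(1+\tau/(4k))$-strategy of depth $n+D\log N+4$.

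After $O(rk/\tau)$ such steps we have $\kappa>k/2$, and the depth is $2^{O(r^3)}$. Multiplying all sizes by $32$, we get space at least $2$ and weight at most $64/k$. It remains to replace $r$ by $2r+O(1)$. This proves Lemma~\ref{lem:allocation}.

\section{How to win the filling game}\label{sec:fill}

The filling game has bounded length, so one of the players has a winning strategy. It is therefore enough to fix a deterministic strategy for \textbf{A} and to beat it with positive probability by a randomized strategy. Ours will not even look at his replies.

The strategy is built from \emph{procedures}. A procedure of height $\ell$ is started at a vertex $x$, and its \emph{exits} are the descendants of $x$ at distance $\ell$. It calls some of the exits, each at most once. When an exit is called, control passes to whoever started the procedure; that party may call leaves below this exit, and then returns control. An execution of a procedure is a \emph{run}. Different runs use independent random bits. Expectations for a run are always conditional on everything that happened before it started.

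\subsection*{The subroutine}

We state the properties of the subroutine in an abstract setting. A \emph{block system} on a finite tree consists of a set $\Omega\subset\mathbb R$ of finite measure and a finite family of subsets of $\Omega$ of positive measure, called \emph{blocks}. Every point of $\Omega$ is \emph{owned} by a leaf, and $\Omega_y$ is the (measurable) set of points owned by leaves below $y$. Every block $b$ is attached to an internal vertex $y$ such that $b\subset\Omega_y$; the level of $y$ is also called the level of $b$. Distinct blocks of one level are disjoint. If blocks of different levels intersect, the deeper one is contained in the other. The system is \emph{$\eta$-spread} if $|b\cap\Omega_z|\le\eta|b|$ whenever $z$ is a child of the vertex of $b$.

Some points of $\Omega$ are holes. Each time a leaf is called, an opponent may remove any holes he likes. He may use the past and his own random bits, but he does not know our future random choices. A block becomes \emph{spoiled} if its density decreases at the call of a leaf that is not below its vertex.

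\begin{lemma}\label{lem:deliver}
For every sufficiently large integer $t$ there are an integer $d\le2^{O(t^2)}$, numbers $\eta,\rho\in[2^{-O(t^2)},2^{-t}]$, and a randomized procedure \Deliver\ of height $d$ with the following properties on every tree of height $d$.
\begin{itemize}
\item[(a)] Every leaf is called with probability at least $1-2^{-t}$.
\item[(b)] Consider an $\eta$-spread block system whose blocks all have initial density at least $h>0$, and let $V$ be the sum of their measures. For every opponent and every integer $j\ge0$, the expected sum of the measures of the blocks that end unspoiled and with density less than $h\rho^j$ is at most
$$
2^{-j}V+2^{-t}d\,|\Omega|.
$$
\end{itemize}
The procedure does not depend on the block system or on the opponent's moves.
\end{lemma}

The proof is given in Section~\ref{sec:deliver}.

\subsection*{The strategy}

Put
$$
J=r+3,\qquad R=20r,\qquad s=2^{-R},\qquad P=2^{3R},
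$$
and take $d,\eta,\rho$ from Lemma~\ref{lem:deliver} for $t=4R$. Let $N$ be the least power of two with $N\ge5Jk/\eta$. Number the children of each vertex by strings of $\log N\ge J$ bits. Put $D_j=dP^j$ and $D=D_J$.

We define procedures $\Feed_j$ of height $D_j$. The procedure $\Feed_0$ calls all its exits. For $j\ge1$ the levels of $\Feed_j$ are cut into $P$ \emph{strips} of height $D_{j-1}$. There are two \emph{rounds}, $e=0$ and $e=1$, and each consists of visiting the starting vertex. To \emph{visit} an exit means to call it if the $j$th bit of its number is $e$, and to do nothing otherwise. A visit to a vertex $z$ at the top of a strip has two stages.
\begin{itemize}
\item \emph{Main stage.} Declare each descendant of $z$ at the bottom of the strip \emph{skipped}, independently with probability $s$. Run $\Feed_{j-1}$ at $z$, and visit every vertex that it calls, unless that vertex is skipped.
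\item \emph{Delivery stage.} Cut the strip into $d$ slices of equal height, and regard their boundaries as the levels of a tree of height $d$ with root $z$. Run \Deliver\ on this tree. Visit every vertex that it calls, unless that vertex has already been visited in this round.
\end{itemize}
The strategy of \textbf{M} is to run $\Feed_J$ at the root.

Each exit of $\Feed_j$ is missed with probability at most $s$. Indeed, by induction a main stage misses a given vertex with probability at most $2s$, the delivery stage misses it independently with probability at most $2^{-4R}$, and $P\cdot2s\cdot2^{-4R}\le s$.

Fix a run of $\Feed_j$ at a vertex $x$. A \emph{pair} $(y,b)$ consists of a vertex $y$ in the subtree of $x$, at distance less than $D_j$ from $x$, and a dyadic interval $b$ of length $N_y/k$. The length and density of the pair are those of $b$. Put
$$
\alpha_j=\frac12+\frac j{2J},\qquad \theta_a=\frac{\rho^a}4.
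$$
The pair is \emph{clean} at a given moment if its density was at least $\alpha_j$ when the run started, and all loads that have met $b$ since then came from leaves below $y$.

\begin{lemma}\label{lem:feed}
For $0\le j\le J$ and $0\le a\le R$, the expected total length of the pairs that are clean at the end of the run and have density less than $\theta_a$ is at most
$$
8\cdot100^j\,(2/3)^a\,D_jN_x.
$$
\end{lemma}

This implies Lemma~\ref{lem:fill} with $\tau=\theta_R=2^{-O(r^3)}$. Indeed, at the start of the game all densities equal $1=\alpha_J$. For $j=J$, $a=R$ and large $r$, the bound is at most $DN^D/(16k)$. By Markov's inequality, with positive probability these pairs have total length at most $DN^D/(4k)$ and at most $1/8$ of the leaves are missed. Then on some level at most a quarter of the vertices belong to such a pair. On the same level, at most a quarter of the vertices have more than half of their leaves missed. The remaining vertices are good.

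\begin{proof}[Proof of Lemma~\ref{lem:feed}]
A run of $\Feed_0$ takes place inside one round of each of $\Feed_1,\ldots,\Feed_J$. These rounds prescribe $J$ different bits in the address of every leaf called during the run, and all these bits lie below $y$. So the load that comes from below $y$ is at most $2\cdot2^{-J}N_y=N_y/(4k)$. A clean pair therefore keeps density at least $1/2-1/4$, which proves the case $j=0$. Now let $j\ge1$ and put $B=8\cdot100^{j-1}$.

\medskip\noindent\emph{Block systems.} Call a clean pair \emph{marked} if at least a fraction $1/(2J)$ of its interval has been filled during the run. Every clean pair of density less than $\alpha_{j-1}$ is marked.

Suppose that some levels below a vertex $z$ are cut into slices of equal height, whose boundaries form a tree with root $z$. Take any family of pairs, marked at the same moment, whose vertices lie in these slices and all have the same distance (\emph{offset}) from the top of their slice. We turn this family into a block system on the tree of boundaries.

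The blocks are the intervals, and $\Omega$ is their union. The interval of $(y,b)$ is attached to the ancestor of $y$ at the top of its slice. If two of the intervals intersect, they are nested and share a load of this run, so their vertices are comparable. The points for which $b$ is the smallest block containing them are divided equally among the leaves of the boundary tree that lie below $y$.

The maximal blocks are disjoint and marked, so $|\Omega|\le4JN_z$. For the same reason, the blocks attached at or below a boundary vertex $z'$ have a union of measure at most $4JN_{z'}$. If $z'$ is the next boundary vertex below $y$, then $N_{z'}\le N_y/N$, and so
$$
|b\cap\Omega_{z'}|\le|b|/N+4JN_y/N\le\eta|b|.
$$
Thus the system is $\eta$-spread. A pair that stays clean is not spoiled.

\medskip\noindent\emph{The four stages.} Every vertex $z$ at the top of a strip has four stages, two in each round. If $z$ is not visited in a round, we let two empty stages take place at the end of that round. While a pair stays clean, its density can change only during the stages of the vertex $z$ at the top of its strip.

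Let $U_m(a)D_jN_x$ be the expected total length of the pairs that are clean and have density less than $\theta_a$ at the end of the $m$th of these stages. We need to bound $U_4(a)$. A clean pair of density less than $1/4$ has had a quarter of its interval filled during the run, so $U_m(0)\le8$. Assume from now on that $a\ge1$.

Since $\alpha_j\ge\alpha_{j-1}$, the induction hypothesis gives
$$
U_1(a)\le B(2/3)^a.
$$

\medskip\noindent\emph{Delivery stages.} Let $m\in\{1,3\}$, and consider the delivery stage at $z$ that follows stage $m$. The expected load placed during it is at most $4sN_z$. A pair whose density falls from at least $1/4$ to less than $\theta_a$ has at least $1/8$ of its interval filled in this stage. Such pairs contribute at most $32s$ to $U_{m+1}(a)$.

For $0\le a'<a$, consider the pairs that are clean at the start of the stage and have density in $[\theta_{a'+1},\theta_{a'})$. They are marked. For each of the $D_{j-1}/d$ offsets, apply Lemma~\ref{lem:deliver}(b) to them with $h=\theta_{a'+1}$ and exponent $a-a'-1$. Summing over offsets, over $z$ and over $a'$, we get
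$$
U_{m+1}(a)\le U_m(a)+\sum_{a'<a}2^{a'+1-a}U_m(a')+4JR\,2^{-4R}+32s.
$$
For large $r$ the last two terms add up to at most $(2/3)^R$. Also $\sum_{a'<a}2^{a'+1-a}(2/3)^{a'}\le6(2/3)^a$. So a bound $U_m(a)\le B'(2/3)^a$ for all $a\le R$ implies $U_{m+1}(a)\le(7B'+1)(2/3)^a$. In particular, $U_2(a)\le8B(2/3)^a$.

\medskip\noindent\emph{The main stage of the second round.} Consider the pairs counted in $U_3(a)$. Those that start this stage with density at least $\alpha_{j-1}$ contribute at most $B(2/3)^a$, by induction. Those that start it with density less than $h=\theta_{a-1}$ contribute at most $U_2(a-1)$. The remaining pairs, which we call \emph{critical}, were marked at the end of the first round.

Use the strips as slices and fix an offset. Form the block system of all pairs with this offset that were marked at the end of the first round. Let $b$ be one of its blocks. By Chebyshev's inequality, with probability at least $1-4\eta/s$ the skipped vertices at the bottom of the strip of $b$ own a part of $b$ of measure at least $s|b|/2$.

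Suppose that this holds and that $b$ is critical. At the end of the stage its density is less than $\theta_a\le sh/4$. So the deeper blocks of density at least $h$ cover less than $s|b|/4$ of $b$. Hence $b$ has a subset $b^*$ of measure at least $s|b|/4$ whose points are owned through skipped vertices and lie in no deeper block of density at least $h$.

A deeper block that meets $b^*$ lies below a skipped vertex, so its own third stage has not yet started. It will start with density less than $h$, and so this block is not critical. Therefore the sets $b^*$ are pairwise disjoint, and the expected total length of the critical pairs with this offset is at most $(4/s)|\Omega|+(4\eta/s)P|\Omega|$. Here $|\Omega|\le4JN_x$. Summing over the $D_j/P$ offsets, we get
$$
U_3(a)\le B(2/3)^a+U_2(a-1)+16J\Bigl(\frac1{sP}+\frac\eta s\Bigr)\le14B(2/3)^a.
$$
The bound for delivery stages now gives $U_4(a)\le(98B+1)(2/3)^a\le100B(2/3)^a$.
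\end{proof}

\section{How to call almost all leaves and keep the holes}\label{sec:deliver}

It remains to prove Lemma~\ref{lem:deliver}. The simplest procedure omits each child with a small probability $u$. The holes in the omitted subtrees protect the blocks of the parent, because removing them ruins many deeper blocks. For this to be expensive, $u$ must be much larger than $1/d$, and then hardly any leaf is called. So we return to some of the omitted subtrees, at random moments and on many scales, and protect these returns by the same method.

We then show two things. A block rarely loses almost all of its holes in one visit. It also rarely loses them gradually, over many visits.

\subsection*{The procedure}

We make no attempt to optimize the constants. Put
\begin{gather*}
p=2^{-30},\qquad q=1/20,\qquad \varepsilon=1/21,\qquad W=2^{70},\\
S=2^{35}t,\qquad Z=2^{3S},\qquad G=2^{30}Z,\qquad Q=Z^2,\qquad \ell_i=Q^i.
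\end{gather*}
Let $\psi(m)=Z/(Z+m)$ and $\Psi=\psi(1)+\dots+\psi(G)$. Comparison with integrals gives
\begin{equation}\label{eq:harmonic}
\Psi\ge20Z,\qquad \sum_{m=0}^{G-1}\frac1{Z+m}\le21,\qquad \psi(G)\ge2^{-31}.
\end{equation}

For $0\le i\le S$ and $0<u\le1/Z$ we define a procedure $\Run_i(u)$ of height $\ell_i$ that misses each exit with probability exactly $u$. The procedure $\Run_0(u)$ goes through the children of its starting vertex and calls each independently with probability $1-u$.

The levels of $\Run_{i+1}(u)$ are cut into $Q$ \emph{layers} of height $\ell_i$. The layers are arranged in \emph{groups} of $G$ consecutive ones, and within a group they have \emph{positions} $0,\ldots,G-1$ from top to bottom. A \emph{junction} is a vertex on the boundary of a layer. Put $u_1=(1+p/2)u/Q$. The run consists of entering the starting vertex, according to the following rules.
\begin{itemize}
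\item To \emph{enter} a junction $z$ that is not an exit, start $\Run_i(u_1)$ at $z$ (the \emph{basic run} of $z$) and enter every junction that it calls. Afterwards, if $z$ is at the top of a group, toss a coin that shows heads with probability $q$. On heads, sweep $z$.
\item To \emph{sweep} a junction $z$ at the top of a layer with position $m$, start $\Run_i(1/(Z+m+1))$ at $z$ (the \emph{sweep run} of $z$). If it calls a junction that has not been entered, enter that junction. If it calls a junction that has been entered, sweep that junction, provided that $m+1<G$.
\item To enter an exit, call it with probability $1-u^*$, where $u^*\le u$ is chosen below.
\end{itemize}
Each junction is entered at most once and swept at most once. By a \emph{sweep} we mean the whole activity that follows one coin showing heads. Note that the sweep run in position $m$ calls a given junction with probability $\psi(m+1)/\psi(m)$.

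We imagine that the random choices for all possible basic runs, sweep runs and coins are made in advance and are revealed when they are used. An exit \emph{stops} in a layer if the basic run of its ancestor at the top of this layer does not call its ancestor at the bottom. Stops in different layers are independent and have probability $u_1$ each.

Suppose that the first stop of an exit is in position $m$ of some group. The exit is \emph{rescued} if the coin of this group on its path shows heads and the sweep runs in positions $0,\ldots,m$ all call its ancestors. This has probability $q\psi(m+1)$. Otherwise the exit is \emph{stranded in position $m$}, and it is never entered.

An exit that is not entered is either stranded or has two stops. Since $q\Psi/G\ge p$, the probability of this is at most
$$
Qu_1(1-p)+(Qu_1)^2\le u.
$$
It is the same for all exits, so we can choose $u^*\le u$ to make the probability of missing an exit exactly $u$. We also note that
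\begin{equation}\label{eq:later}
\parbox{0.85\linewidth}{when a junction is entered, a given exit below it will be missed with conditional probability at most $Qu_1+u^*\le3u$.}
\end{equation}

The procedure \Deliver\ is a chain of $2^{-t}Z$ procedures $\Run_S(1/Z)$: whenever one of them calls an exit, the next is started there. Its height is $d=2^{-t}Z\ell_S=2^{O(t^2)}$, and property (a) holds by the union bound. Put
$$
\sigma=\frac1{4Z\ell_S},\qquad \eta=\frac\sigma Z,\qquad \rho=2^{-S}\sigma,
$$
and fix an $\eta$-spread block system and an opponent. We say that a point stops, is stranded or is called in a run if this happens to the exit above its owner.

\subsection*{Sudden losses}

Fix a threshold $h'>0$. A block is \emph{alive} while its density is at least $h'$. A point is \emph{covered from level $l$} if it lies in an alive block of level at least $l$. Once a point is not covered from some level, it is never again covered from that level or from a deeper one.

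A block $b$ \emph{collapses} in a run of $\Run_0$ at its vertex if it is alive when this run starts and, when the run ends, the points of $b$ covered from the next level have measure less than $\sigma|b|$. The maximal alive blocks inside $b$ are disjoint. So a block that is alive at the start of such a run and does not collapse has density at least $\sigma h'$ at its end.

Consider a run of height $\ell$ that starts at a vertex $x$ of level $l$. A point of $\Omega_x$ is \emph{lost} in this run if
\begin{itemize}
\item it is covered from level $l$ when the run starts, and
\item it is not covered from level $l+\ell$ at the moment when the run calls it, or at the end of the run if it is never called.
\end{itemize}
The \emph{cost} $X$ of the point in this run is $1$ if it is lost and called, $\varepsilon$ if it is lost and not called, and $0$ if it is not lost.

\begin{lemma}\label{lem:collapse}
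Put $\beta_i=84(1-p/5)^i$ and $\delta_i=2^{101}(2^{i+1}-1)/Z$. Consider a run of $\Run_i(u)$ at $x$ and a measure $\nu$ on $\Omega_x$ that is at most Lebesgue measure and is determined by the time the run starts. Call a block in the levels of this run \emph{heavy} if $u\nu(b)\ge4\sigma\ell_i|b|$. Let $C$ be the sum of $\nu(b)$ over the heavy blocks that collapse during the run. Then
$$
\E C\le\ell_i\Bigl(\frac{\beta_i}u\,\E\!\int X\,d\nu+\delta_i\,\nu(\Omega_x)\Bigr).
$$
\end{lemma}

\begin{proof}
Let $i=0$ and let $b$ be a heavy block of $x$. The $\nu$-measure of its uncalled part has mean $u\nu(b)$ and variance at most $u\eta|b|\nu(b)$. So it is at least $u\nu(b)/2$, except with probability at most $4\eta|b|/(u\nu(b))\le1/Z$. Suppose that this holds and $b$ collapses. Since $\sigma|b|\le u\nu(b)/4$, a part of $b$ of $\nu$-measure at least $u\nu(b)/4$ is lost and not called. The blocks of $x$ are disjoint and $4/\varepsilon=84$, so the claim follows.

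Now consider $\Run_{i+1}(u)$, which we call the \emph{whole run}. Write $\ell=\ell_i$ and $\Gamma=\beta_i\ell/u_1$. A point that is lost in a basic run or a sweep run is also lost in the whole run.

\medskip\noindent\emph{Basic runs.} A point is lost in at most one basic run; let $X_0$ be its cost there, or $0$ if there is no such run. Heavy blocks remain heavy for the basic runs, because $u_1/\ell\ge u/\ell_{i+1}$. By induction, collapses in basic runs contribute to $\E C$ at most
\begin{equation}\label{eq:basic}
\Gamma\,\E\!\int X_0\,d\nu+\delta_i\ell_{i+1}\nu(\Omega_x).
\end{equation}

\medskip\noindent\emph{A measure for each sweep.} The blocks in the last $W$ groups have total $\nu$-measure at most $(2^{100}/Z)\ell_{i+1}\nu(\Omega_x)$, and we count all of them as collapsed. Give a point weight $w=\psi(m+1)$ if it is stranded in position $m$, and $w=0$ if it is not stranded.

Let $z$ be a junction at the top of one of the other groups. Let $\nu_z$ be the measure $w\,d\nu$, restricted to the points of $\Omega_z$ that are stranded in one of the $W$ groups following the group of $z$. If the coin of $z$ is tossed, $\nu_z$ is known by that time. Put $\gamma=u_1W\Psi/8$. Then $\E\nu_z(\Omega_z)\le8\gamma\,\nu(\Omega_z)$.

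Call a heavy block $b$ in the group of $z$, and below $z$, \emph{faithful} if $\nu_z(b)\ge\gamma\nu(b)$. We claim that it is faithful with probability at least $1-5/Z$. Let $b'$ be the part of $b$ that has no stop above the top of the next group. By Markov's inequality, $\nu(b')\ge\nu(b)/2$ except with probability at most $2Qu_1\le4/Z$. Condition on the choices that determine $b'$. Then $\nu_z(b)$ is a sum of independent terms, one for each junction at the top of the next group, and each term is at most $\eta|b|$. The expected weight in $\nu_z$ of a point of $b'$ is at least
$$
(1-Qu_1)(1-q)\,u_1W\Psi\ge4\gamma.
$$
So if $\nu(b')\ge\nu(b)/2$, the mean of $\nu_z(b)$ is at least $2\gamma\nu(b)$. By Chebyshev's inequality, $\nu_z(b)<\gamma\nu(b)$ has probability at most $2\eta|b|/(\gamma\nu(b))$. This is at most $1/Z$, because $\gamma\ge u_1$ and $b$ is heavy. The claim is proved, and we count all unfaithful heavy blocks as collapsed.

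By~\eqref{eq:harmonic} we have $\gamma/(Z+G)\ge u_1$. So a faithful block is heavy for the sweep runs with respect to $\nu_z$, and we can apply the induction hypothesis to these runs with this measure. For a point counted by $\nu_z$, let $c_m$ be its cost in the sweep run in position $m$ of the group of $z$, or $0$ if that run does not take place. Put
$$
T_z=\sum_{m<G}\frac{c_m}{\psi(m+1)}.
$$
The parameter of the sweep run in position $m$ equals $\psi(m+1)/Z$. Also $\nu(b)\le\nu_z(b)/\gamma$ for faithful blocks, and $\beta_i\ell Z/\gamma=8\Gamma Z/(W\Psi)\le2\Gamma/(5W)$. Therefore collapses of faithful blocks in sweep runs contribute to $\E C$ at most
\begin{equation}\label{eq:sweeps}
\frac{2\Gamma}{5W}\sum_z\E\!\int T_z\,d\nu_z+8q\,\delta_i\ell_{i+1}\nu(\Omega_x).
\end{equation}

\medskip\noindent\emph{The cost of a sweep.} Condition on the past up to the coin of $z$, and on heads. Fix a point counted by $\nu_z$. All its junctions in this group have already been entered. Let $A_m$ be the probability that the sweep reaches its junction in position $m$ while the point is covered from the level of that junction; position $G$ means the bottom of the group. Let $B_m$ be the probability that $c_m=1$. Then
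$$
A_{m+1}\le\frac{\psi(m+1)}{\psi(m)}A_m-B_m.
$$
Hence $A_m\le\psi(m)$ and $\sum_mB_m/\psi(m+1)\le1$. The probability that $c_m=\varepsilon$ is at most $A_m/(Z+m+1)\le\psi(m+1)/(Z+m)$. Using~\eqref{eq:harmonic} and then averaging over the coin, we see that the expectation of $T_z$, given the past before the coin, is at most
\begin{equation}\label{eq:twoq}
q(1+21\varepsilon)=2q.
\end{equation}

Say that a point is \emph{doomed} if it was covered from the level of $x$ when the whole run started and is not now covered from the level of its exits. A stranded point that is doomed at some moment is lost in the whole run. For points that are already doomed when the coin of $z$ is tossed, we use~\eqref{eq:twoq}. For any other point, $T_z$ is nonzero only if the point becomes doomed during this sweep, and $T_z\le2^{31}$ because at most one $c_m$ is nonzero.

A stranded point is counted by at most $W$ measures $\nu_z$. The corresponding sweeps are disjoint in time, so it becomes doomed during at most one of them. Consequently the first term of~\eqref{eq:sweeps} is at most $\Gamma\,\E\int Y\,d\nu$, where
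$$
Y=\tfrac45qw+2^{-40}
$$
for points that are stranded and lost in the whole run, and $Y=0$ for all other points. Note that $Y\le\varepsilon$.

\medskip\noindent\emph{Comparing the costs.} We show that for every point
\begin{equation}\label{eq:compare}
\E(X_0+Y)\le(1+p/4)\,\E X.
\end{equation}
There are three cases.

If the point is not lost in any basic run, then $X_0=0$ and $Y\le X$, since $Y>0$ implies $X=\varepsilon$.

If it is lost in a basic run that calls it, condition on the past up to that call. By~\eqref{eq:later}, the conditional expectation of $X$ is at least $1-3u$, and that of $X_0+Y$ is at most $1+3u$. This is enough, as $u\le1/Z$.

If it is lost in a basic run that does not call it, condition on the past up to the end of that run. Here $X_0=\varepsilon\le X$. If this is not the first stop of the point, then the first stop was followed by a rescue, and $Y=0$. If it is the first stop and has position $m$, then $Y\le\frac45q\psi(m+1)+2^{-40}$. On the other hand, the point will be rescued with probability $q\psi(m+1)$. By~\eqref{eq:later}, the conditional expectation of $X$ is therefore at least
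$$
\varepsilon+(1-\varepsilon)(1-3u)\,q\psi(m+1)\ge\varepsilon+\tfrac45q\psi(m+1).
$$
Since $2^{-40}\le\varepsilon p/4$, this proves~\eqref{eq:compare}.

Finally, add \eqref{eq:basic}, \eqref{eq:sweeps} and the blocks that we counted as collapsed. The coefficient of $\E\int X\,d\nu$ is at most
$$
(1+p/4)\Gamma=\frac{1+p/4}{1+p/2}\cdot\frac{\beta_i\ell_{i+1}}u\le\frac{\beta_{i+1}\ell_{i+1}}u.
$$
The coefficient of $\ell_{i+1}\nu(\Omega_x)$ is at most $(1+8q)\delta_i+(2^{100}+5)/Z\le\delta_{i+1}$.
\end{proof}

Apply the lemma to the runs of $\Run_S(1/Z)$ that make up \Deliver, with Lebesgue measure as $\nu$. All blocks are heavy, and each point is lost in at most one of these runs. So for every threshold $h'$, the expected total measure of the blocks that ever collapse is at most
\begin{equation}\label{eq:collapse}
(2^t\beta_S+\delta_S)\,d\,|\Omega|.
\end{equation}

\textbf{Remark}. The gain comes from the rates $1/(Z+m+1)$. A sweep reaches on average $\Psi\ge20Z$ layers of its group. But a point can be lost only once, and so the opponent can exploit the equivalent of only $2Z$ layers. If he prepares for the sweeps by dooming stranded points, these points are rescued often enough to pay for what he gains.

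\subsection*{Gradual losses}

We now prove property (b). Put $h_j=h\rho^j$. A block \emph{crosses} $h_j$ if at some moment it is unspoiled and has density less than $h_j$. Let $F_j$ be the expected total measure of the blocks that cross $h_j$. Clearly $F_0\le V$, so it is enough to show that
\begin{equation}\label{eq:halving}
F_{j+1}\le F_j/2+2^{-t-1}d\,|\Omega|.
\end{equation}

Fix $j$, use $h'=h_j$ as the threshold for collapses, and put $g_i=2^{-i}\sigma h_j$, so that $g_S=h_{j+1}$. Consider a coin tossed at a junction $z$ in a run of $\Run_i$, where $1\le i\le S$. A \emph{member} for this coin is a block in the group of $z$, and below $z$, that at this moment has crossed $h_j$, is unspoiled, and has density at least $g_{i-1}$. The member \emph{fails} if the coin shows heads and its density at the end of the sweep is less than $g_i$.

We claim that a block $b$ that crosses $h_{j+1}$ and never collapses is a failing member for some coin. The density of an unspoiled block changes only during runs of $\Run_0$ at its vertex. Let $E_0$ be the run of this kind in which $b$ crosses $h_j$. At its end the density of $b$ is at least $g_0$. Let $E_0\subset E_1\subset\dots\subset E_S$ be the enclosing runs, where $E_i$ is a run of $\Run_i$ and $E_{i-1}$ is one of its basic runs or sweep runs.

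A junction has at most one basic run and one later sweep run. So every later run of $\Run_0$ at the vertex of $b$ lies, for some $i$, in a sweep of $E_i$ over the group containing $b$ that starts after $E_{i-1}$ has ended. There is at most one such sweep for each $i$, and they occur in the order of $i$. The block crosses $g_S$ in one of them. Take the first of these sweeps that ends with density less than $g_i$, where $i$ is its index. When its coin was tossed, $b$ was unspoiled and had density at least $g_{i-1}$. This proves the claim.

Now fix a run of $\Run_i$ at a vertex $x$. Call a point of a failing member \emph{bare} if, at the end of the sweep, it lies in no deeper block of density at least $g_{i-1}$. Since $g_i=g_{i-1}/2$, at least half of a failing member is bare. Call a member a \emph{victim} of this run if its coin shows tails and it becomes spoiled later in the run.

Fix a point $\pi\in\Omega_x$ and condition on the event that it has no stop in this run. The coins on its path are then tossed from the lowest group to the highest, and each sweep ends before the next of these coins. Let $\xi_a\in\{0,1\}$ be the outcome of the $a$th coin, where $1$ means heads. Let $v_a\le G\ell_{i-1}$ be the number of its members that contain $\pi$. This number is known before the coin is tossed. For $0\le\lambda\le1$ we have $qe^\lambda+(1-q)e^{-\lambda/4}\le1$, by convexity and the values at $0$ and $1$. Therefore $\exp(M_n/(G\ell_{i-1}))$ is a supermartingale, where
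$$
M_n=\sum_{a\le n}\bigl(\xi_a-\tfrac14(1-\xi_a)\bigr)v_a,\qquad M_0=0.
$$
By the maximal inequality, $\E\max_nM_n\le G\ell_{i-1}$.

Let $n$ be the last coin for which $\pi$ is a bare point of a failing member, or $0$ if there is none. At the end of that sweep, all members for the earlier coins that contain $\pi$ have density less than $g_{i-1}$. Those whose coin showed tails have lost holes although no leaf below their vertices has been called since that coin. So they are victims. Hence the number of failing members of which $\pi$ is a bare point is at most
$$
\sum_{a\le n}\xi_av_a\le\tfrac14\,\#\{\text{victims containing }\pi\}+\max_nM_n.
$$
The point has a stop with probability at most $2/Z$, and in that case we bound the same number by $\ell_i$. Integrating over $\pi$, we get
$$
\E\sum_{b\text{ fails}}|b|\le\frac12\,\E\sum_{b\text{ is a victim}}|b|+2\Bigl(\frac GQ+\frac2Z\Bigr)\ell_i|\Omega_x|.
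$$

It remains to sum over all runs. Every victim has crossed $h_j$. Moreover, a block is a victim of at most one run. Indeed, two such runs would both be in progress when the block is spoiled, so one would lie inside the other. But once the outer run has tossed tails for the block, no smaller run inside it contains the vertex of that block. So the victims contribute at most $F_j/2$ in total.

Each vertex starts at most $2^{S-i}$ runs of $\Run_i$. So the error terms add up to at most $(2^{S+32}/Z)\,d\,|\Omega|$. Together with~\eqref{eq:collapse}, this gives
$$
F_{j+1}\le F_j/2+\bigl(2^t\beta_S+\delta_S+2^{S+32}/Z\bigr)\,d\,|\Omega|.
$$
Here $\beta_S\le84\cdot2^{-9t}$, and the other two terms in the bracket are $O(2^{-2S})$. This proves~\eqref{eq:halving} for large $t$. The proofs of Lemma~\ref{lem:deliver} and of Theorem~\ref{th:main} are complete.

\section{Improvement: how to find an infinite sequence with a large difference}\label{sec:sequence}

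The strings given by Theorem~\ref{th:main} for different $n$ need not be comparable. This can be arranged by starting new games on top of the requests of the old ones.

\begin{theorem}\label{th:sequence}
There are a constant $c>0$ and a $\mathbf 0'$-computable infinite binary sequence $\omega$ such that
$$
\Km(x)-\KM(x)\ge c(\log|x|)^{1/3}
$$
for infinitely many prefixes $x$ of $\omega$.
\end{theorem}

\begin{proof}
Let $f(r)$ be the maximal number of requests made by the finite strategy found in Section~\ref{sec:main} for the parameter $r$. Choose a computable increasing sequence $r_1,r_2,\ldots$ with
$$
2^{r_i}\ge2^if(r_1)\cdots f(r_{i-1}).
$$
A game of \emph{rank} $i$ uses the strategy for $r_i$. Start one game of rank $1$ at the root. Whenever a game of rank $i$ makes a request for a string $x$, start a game of rank $i+1$ in the subtree of extensions of $x$. All games are played in parallel against the adversary of Section~\ref{sec:main}, who waits for short descriptions.

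There are at most $2^{r_i-i}$ games of rank $i$, each of weight at most $4^{-r_i}$. Multiply the weight function of every game of rank $i$ by $2^{r_i}$, and add all these functions. The result is a lower semicomputable semimeasure.

Every game ends with an unanswered request. Let $x_1$ be the string of that request in the first game. Let $x_{i+1}$ be the string of the unanswered request in the game started by the unanswered request for $x_i$. Then $x_i$ is a prefix of $x_{i+1}$, and as in Section~\ref{sec:main},
$$
\Km(x_i)-\KM(x_i)\ge r_i-O(1).
$$
In particular, the lengths of the $x_i$ tend to infinity, so these strings are prefixes of one infinite sequence $\omega$. The length of $x_i$ is at most $\sum_{j\le i}2^{O(r_j^3)}=2^{O(r_i^3)}$, which gives the required bound. Finally, the oracle $\mathbf 0'$ tells us which requests are never answered, so it computes $\omega$.
\end{proof}

\end{document}
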